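\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{definition}{Definition}

\newcommand{\CC}{{\mathbb{C}}}
\newcommand{\RR}{{\mathbb{R}}}
\newcommand{\ZZ}{{\mathbb{Z}}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Signatures of weighted homogeneous singularities]{The sign of the signature of a weighted homogeneous singularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Milnor fibre of an isolated surface singularity in $\CC^3$ has negative signature. We study the corresponding problem for weighted homogeneous singularities of dimension $2m$, where the expected sign is $(-1)^m$. We prove that the signature has this sign whenever one weight is smaller than an absolute constant. In each dimension this covers all but finitely many systems of weights. We also prove it for all Brieskorn--Pham singularities and for all reduced systems of weights which contain the weight $1$. For the averaged signature in odd dimension we determine the sign without any exception. The proofs rest on a sharp inequality for the generating function of the exponents.
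\end{abstract}
\maketitle

\section*{Introduction}
Let $f(x_1,\ldots,x_n)$ be a polynomial with an isolated singularity at the origin, and let $n=2m+1$. The intersection form of the Milnor fibre is then symmetric, and we denote its signature by $\sigma(f)$. For $n=3$, A.~Durfee \cite{Du} conjectured that $\sigma(f)$ is never positive. For weighted homogeneous $f$ this follows from work of Y.-J.~Xu and S.~S.-T.~Yau \cite{XY}. The general case was settled by J.~Koll\'ar and A.~N\'emethi.

\begin{theorem}[cf.\ \cite{KN}]\label{thm:KN}
An isolated hypersurface singularity in $\CC^3$ satisfies $\sigma(f)<0$.
\end{theorem}

A vanishing cycle has self-intersection number $2(-1)^m$. The analogue of Durfee's conjecture in higher dimensions is therefore the inequality
\begin{equation}\label{eq:D}
(-1)^m\sigma(f)>0. \tag{D}
\end{equation}
We consider it for weighted homogeneous polynomials.

Exact formulas for the signature have been known for a long time. E.~Brieskorn \cite{Br} computed it for $x_1^{a_1}+\cdots+x_n^{a_n}$ as an alternating count of lattice points, and F.~Hirzebruch and D.~Zagier \cite{HZ} turned this count into a cotangent sum. J.~H.~M.~Steenbrink \cite{St} extended Brieskorn's formula to all weighted homogeneous singularities. The corresponding Fourier series can be found in a paper of W.~Ebeling and A.~Takahashi \cite[Sect.~3]{ET}.

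These formulas give \eqref{eq:D} for homogeneous $f$, since all terms of the cotangent sum then have the same sign. For fixed $n$, K.~Saito's limit distribution of the exponents \cite{Sa2} gives \eqref{eq:D} when \emph{all} weights are small enough. We know of no earlier result on \eqref{eq:D} for general weights and $n\ge5$. One difficulty is that $|\sigma(f)|$ is usually exponentially small in $n$ compared with the Milnor number, so that rough counts of exponents cannot detect its sign.

Let $w_1,\ldots,w_n\in(0,\frac12]$ be the weights of $f$, normalized so that $f$ has degree $1$. Let $d$ be their least common denominator, and put
\[
P_f:=\prod_{i=1}^n\cot\frac{\pi w_i}{2}.
\]

\begin{theorem}\label{thm:main}
There are effective constants $\eps_0>0$ and $c_0$, independent of $n$, such that the following holds. Let $f$ be a weighted homogeneous polynomial in $n=2m+1$ variables with an isolated singularity.
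\begin{itemize}
\item[{\rm (i)}] If some weight is at most $\eps_0$, then
$\frac23P_f<(-1)^m\sigma(f)<\frac74P_f$.
\item[{\rm (ii)}] If some weight is equal to $1/d$, then \eqref{eq:D} holds.
\item[{\rm (iii)}] If $f=x_1^{a_1}+\cdots+x_n^{a_n}$ with arbitrary $a_i\ge2$, then \eqref{eq:D} holds.
\item[{\rm (iv)}] In all cases, $|\sigma(f)|\le c_0P_f$.
\end{itemize}
In particular, for each odd $n$, the inequality \eqref{eq:D} holds for all but finitely many systems of weights.
\end{theorem}

This falls short of a proof of \eqref{eq:D} for all weighted homogeneous singularities: for each odd $n\ge5$, finitely many systems of weights remain undecided. There is no such gap for the averaged signature of a singularity in an even number of variables, whose sign we determine in all cases (Corollary~\ref{cor:average}).

We first write the signature as a finite Fourier sum whose first term is a multiple of $P_f$. We then show that the first Fourier coefficient is the largest one (Theorem~\ref{thm:max}). This is the main step. It cannot be done one variable at a time, and it uses the fact that the singularity is isolated. Finally, we estimate the sum of the remaining terms.

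\section{Exponents and signature}
We begin by fixing the notation and recalling the facts that we need.

Throughout, $f(x_1,\ldots,x_n)$ has an isolated critical point at the origin and is weighted homogeneous of degree $1$ with rational weights $w_i$. By \cite{Sa1}, we may assume that $0<w_i\le\frac12$. We put $\eps:=\min_iw_i$. For $x\in\RR$, let $\|x\|$ be the distance from $x$ to $\ZZ$, and let $\langle x\rangle\in[0,1]$ be the distance from $x$ to $2\ZZ$.

The Milnor number is $\mu=\prod_i(1/w_i-1)$. The \emph{exponents} $\alpha_1,\ldots,\alpha_\mu\in\frac1d\ZZ$ are given by
\[
\sum_{j=1}^\mu T^{\alpha_j}=\prod_{i=1}^n\frac{T^{w_i}-T}{1-T^{w_i}}.
\]
Substituting $T=e^{\pi\sqrt{-1}\,t}$, we obtain the entire function
\begin{equation}\label{eq:C}
C_f(t):=\sum_{j=1}^\mu\cos\Bigl(\pi t\bigl(\alpha_j-\tfrac n2\bigr)\Bigr)
=\prod_{i=1}^n\frac{\sin(\pi t(1-w_i)/2)}{\sin(\pi tw_i/2)} .
\end{equation}
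Note that $C_f(1)=P_f$.

Let $h(x)=(-1)^{\lfloor x\rfloor}$ for $x\notin\ZZ$ and $h(x)=0$ for $x\in\ZZ$.

\begin{theorem}[\cite{St}]\label{thm:St}
If $n$ is odd, then $\sigma(f)=\sum_{j=1}^\mu h(\alpha_j)$.
\end{theorem}

The first formula below is the finite form of the expansion in \cite{HZ} and \cite[Sect.~3]{ET}. From now on, the letter $k$ always denotes an \emph{odd} integer.

\begin{proposition}\label{prop:fourier}
Let $n=2m+1$. Then
\begin{equation}\label{eq:fourier}
(-1)^m\sigma(f)=\frac2d\sum_{0<k<d}(-1)^{\frac{k-1}2}\cot\Bigl(\frac{\pi k}{2d}\Bigr)\,C_f(k).
\end{equation}
Consequently $(-1)^m\sigma(f)=\kappa P_f(1+\delta)$, where $1\le\kappa<\frac4\pi$ and
\[
|\delta|\le S_f:=\sum_{3\le k<d}\frac{|C_f(k)|}{k\,P_f}.
\]
In particular, \eqref{eq:D} holds if $S_f<1$.
\end{proposition}

\begin{proof}
We have $h(x)=\frac2\pi\sum_{k}\sin(\pi kx)/k$, summed symmetrically over all odd $k$. For $x\in\frac1d\ZZ$ we group the terms according to the class of $k$ modulo $2d$. The partial fraction expansion of the cotangent gives
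\[
h(x)=\frac2d\sum_{0<k<d}\cot\Bigl(\frac{\pi k}{2d}\Bigr)\sin(\pi kx).
\]
Moreover, $\sin(\pi kx)=(-1)^m(-1)^{(k-1)/2}\cos(\pi k(x-\frac n2))$. Hence \eqref{eq:fourier} follows from Theorem~\ref{thm:St}.

Put $\kappa=\frac2d\cot\frac\pi{2d}$. The function $x\cot x$ decreases on $(0,\frac\pi2]$, and $d\ge2$. Therefore $1\le\kappa<\frac4\pi$, and $0<\cot\frac{\pi k}{2d}\le\frac1k\cot\frac\pi{2d}$ for $0<k<d$.
\end{proof}

The hypothesis that the singularity is isolated enters through a well-known condition on the weights, which goes back to A.~G.~Kouchnirenko \cite{Ko} (see also \cite{HK}).

\begin{proposition}\label{prop:K}
Let $J\subset\{1,\ldots,n\}$. There are at least $|J|$ indices $j$ such that $1-w_j=\sum_{i\in J}\nu_iw_i$ for some non-negative integers $\nu_i$.
\end{proposition}

\begin{proof}
Restrict the partial derivatives of $f$ to the coordinate subspace $\CC^J$. Their only common zero is the origin, so at least $|J|$ of them are not identically zero. If $\partial f/\partial x_j$ is one of these, it contains a monomial of degree $1-w_j$ in the variables $x_i$, $i\in J$.
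\end{proof}

For $J=\{i\}$ we obtain an index $j(i)$ and a positive integer $m_i$ with
\begin{equation}\label{eq:pointer}
m_iw_i+w_{j(i)}=1 .
\end{equation}
If $w_i<\frac12$, then $m_i\ge2$.

\begin{proposition}\label{prop:rigid}
\begin{itemize}
\item[{\rm (i)}] If $D\in\ZZ$ and $\|Dw_i\|<w_i$ for all $i$, then $d$ divides $D$.
\item[{\rm (ii)}] For given $n$ and $\eta>0$, there are only finitely many systems of weights with $\eps\ge\eta$.
\end{itemize}
\end{proposition}

\begin{proof}
Suppose that $y\in\RR^n$ satisfies $m_iy_i+y_{j(i)}=0$ for all $i$, and $y_i=0$ whenever $w_i=\frac12$. Then $y=0$. Otherwise an index $i$ with $|y_i|$ maximal would satisfy $|y_{j(i)}|\ge2|y_i|>0$.

(i) Choose $y_i\equiv Dw_i$ modulo $\ZZ$ with $|y_i|<w_i$. By \eqref{eq:pointer}, $m_iy_i+y_{j(i)}$ is an integer of absolute value less than $1$, so it is zero. If $w_i=\frac12$, then $y_i=0$. Hence $y=0$.

(ii) Since $m_i<1/\eta$, there are finitely many choices for the data $m_i$, $j(i)$ and $\{i\mid w_i=\frac12\}$. These data determine the weights, as one sees by taking for $y$ the difference of two solutions.
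\end{proof}

\section{The largest Fourier coefficient}
In this section $n$ is arbitrary. Since $k$ is odd, we have $\langle k(1-w_i)\rangle=1-\langle kw_i\rangle$. Therefore
\[
|C_f(k)|=\prod_{i=1}^n\cot\frac{\pi\langle kw_i\rangle}2
\]
whenever all factors are finite. A single factor can be much larger than the corresponding factor of $P_f$. For $x_1^3+x_1x_2^3$ and $k=9$, one factor is infinite and the other is zero. The next proposition shows that large factors are always compensated.

\begin{proposition}\label{prop:match}
Let $\Phi:[0,\infty)\to[0,\infty)$ be non-decreasing and let $t\in\RR$. Then
\[
\prod_{i=1}^n\Phi\Bigl(\frac{\langle t(1-w_i)\rangle}{1-w_i}\Bigr)\le\prod_{i=1}^n\Phi\Bigl(\frac{\langle tw_i\rangle}{w_i}\Bigr).
\]
\end{proposition}

\begin{proof}
Put $s_i=\langle tw_i\rangle/w_i$ and $s'_i=\langle t(1-w_i)\rangle/(1-w_i)$. Let $c\ge0$ and $J=\{i\mid s_i\le c\}$. The function $\langle\,\cdot\,\rangle$ is subadditive. Hence, if $1-w_j=\sum_{i\in J}\nu_iw_i$, then
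\[
\langle t(1-w_j)\rangle\le\sum_{i\in J}\nu_i\langle tw_i\rangle\le c(1-w_j).
\]
By Proposition~\ref{prop:K}, at least $|J|$ of the numbers $s'_j$ are at most $c$. So, for every $r$, the $r$-th smallest of the $s'_j$ does not exceed the $r$-th smallest of the $s_i$.
\end{proof}

We now choose $\Phi$. Let
\[
g(x):=x\cot\frac{\pi x}2,\qquad 0\le x\le1 .
\]
All non-constant Taylor coefficients of $g$ are non-positive, so $g$ is decreasing and concave. We have $g(0)=\frac2\pi$, $g(\frac12)=\frac12$, $g(1)=0$ and $g'(1)=-\frac\pi2$.

\begin{definition}
Let $\Phi$ be the continuous non-decreasing function
\[
\Phi(s):=\begin{cases}
s&\text{for }0\le s\le1,\\
2g(1-s/2)&\text{for }1\le s\le2,\\
4/\pi&\text{for }s\ge2 .
\end{cases}
\]
For $0<w\le\frac12$ and $0<\theta<1$, we put
\[
\rho(w,\theta):=\frac{\cot(\pi\theta/2)}{\cot(\pi w/2)}\cdot
\frac{\Phi\bigl(\theta/w\bigr)}{\Phi\bigl((1-\theta)/(1-w)\bigr)} .
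\]
We extend $\rho$ to $\theta=0$ and $\theta=1$ by continuity.
\end{definition}

The middle part of $\Phi$ is chosen so that $\rho(\frac12,\theta)=1$ for all $\theta$.

\begin{proposition}\label{prop:rho}
Let $0<w\le\frac12$ and $0\le\theta\le1$.
\begin{itemize}
\item[{\rm (i)}] $\rho(w,\theta)\le\rho(w,w)=1$.
\item[{\rm (ii)}] $\rho(w,\theta)\le\pi w/\theta$ if $\theta>0$.
\item[{\rm (iii)}] $\rho(w,\theta)\le 4w/(\pi\theta)+4w$ if $\theta\ge2w$.
\item[{\rm (iv)}] $\rho(w,\theta)\le0.99+0.02\cos\pi\theta$ if $w\le\frac13$.
\end{itemize}
\end{proposition}

\begin{proof}
Put
\[
L(x):=-\frac{g'(x)}{g(x)}=\frac\pi{\sin\pi x}-\frac1x,\qquad H(y):=yL(1-y).
\]
The function $L$ is an odd power series with positive coefficients. Hence $L(x)$ and $L(x)/x$ are positive and increasing on $(0,1)$. The partial fraction expansion of $\pi/\sin\pi y$ gives
\[
H(y)=\frac1{1+y}-\sum_{l\ge2}(-1)^l\frac{2y^2}{l^2-y^2}.
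\]
It follows that, for $0<y<1$,
\begin{equation}\label{eq:H}
H'(y)=-\frac1{(1+y)^2}-\sum_{l\ge2}(-1)^l\frac{4yl^2}{(l^2-y^2)^2}\le-\frac14,
\end{equation}
because the last series is alternating with decreasing terms.

(i) We compute the derivative of $\log\rho$ with respect to $\theta$ on three intervals.

For $0<\theta<w$ we have
\[
\rho=\frac{g(\theta)}{2g(w)g(u)},\qquad u:=\frac{1-2w+\theta}{2(1-w)} .
\]
Here $u/\theta\ge1/(2w)\ge1$, and so $L(u)\ge L(\theta)/(2w)$. Therefore
\[
\frac{\partial\log\rho}{\partial\theta}=\frac{L(u)}{2(1-w)}-L(\theta)\ge\Bigl(\frac1{4w(1-w)}-1\Bigr)L(\theta)\ge0 .
\]

For $\theta>w$ we have
\begin{equation}\label{eq:rho2}
\rho=\Phi(\theta/w)\,\frac{g(1-w)}{g(1-\theta)} .
\end{equation}
If $w<\theta<2w$, then \eqref{eq:H} yields
\begin{equation}\label{eq:der2}
\frac{\partial\log\rho}{\partial\theta}=\frac{H(\theta/(2w))-H(\theta)}\theta\le-\frac14\Bigl(\frac1{2w}-1\Bigr)\le0 .
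\end{equation}
If $2w<\theta<1$, then
\begin{equation}\label{eq:der3}
\frac{\partial\log\rho}{\partial\theta}=-L(1-\theta)<0 .
\end{equation}
Thus the maximum is attained at $\theta=w$, where $\rho=1$.

(ii) For $\theta<2w$ this follows from (i). By concavity, $\frac2\pi x\le g(1-x)\le\frac\pi2x$ on $[0,1]$. Hence, for $\theta\ge2w$, Equation~\eqref{eq:rho2} gives
\begin{equation}\label{eq:rho3}
\rho\le\frac{2w}{g(1-\theta)}\le\frac{\pi w}\theta .
\end{equation}

(iii) If $\theta\ge\frac12$, then $1/g(1-\theta)\le2$. If $\theta\le\frac12$, then
\[
\frac1{g(1-\theta)}=\frac{\cot(\pi\theta/2)}{1-\theta}\le\frac2{\pi\theta}(1+2\theta)\le\frac2{\pi\theta}+2 .
\]
Now use the first inequality of \eqref{eq:rho3}.

(iv) The right-hand side equals $1-\frac1{50}(\frac12-\cos\pi\theta)$, which is at least $1$ for $\theta\le\frac13$. Let $\theta\ge\frac13$ and put $x=\min(\theta-\frac13,\frac13)$. Since $w\le\frac13$ and $L(\frac13)>\frac18$, the formulas \eqref{eq:der2} and \eqref{eq:der3} show that $\log\rho$ has slope at most $-\frac18$ on $[\frac13,\frac23]$. Therefore $\rho\le e^{-x/8}\le1-x/9$. On the other hand,
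\[
\tfrac12-\cos\pi\theta\le\min\bigl(\pi(\theta-\tfrac13),\tfrac32\bigr)\le\tfrac92x ,
\]
and $\frac1{50}\cdot\frac92<\frac19$.
\end{proof}

\begin{theorem}\label{thm:max}
For every odd integer $k$ we have
\[
|C_f(k)|\le P_f\prod_{i=1}^n\rho\bigl(w_i,\langle kw_i\rangle\bigr)\le P_f=C_f(1).
\]
\end{theorem}

\begin{proof}
Let $t\neq k$ be close to $k$. Then the numbers $\theta_i=\langle tw_i\rangle$ and $\theta_i'=\langle t(1-w_i)\rangle$ are non-zero. By \eqref{eq:C} and Proposition~\ref{prop:match},
\[
|C_f(t)|=\prod_{i=1}^n\frac{\sin(\pi\theta_i'/2)}{\sin(\pi\theta_i/2)}
\le\prod_{i=1}^n\frac{\sin(\pi\theta_i'/2)}{\Phi(\theta_i'/(1-w_i))}\cdot\frac{\Phi(\theta_i/w_i)}{\sin(\pi\theta_i/2)} .
\]
Since $\Phi(s)=s$ near $0$, each fraction on the right extends to a continuous function of $\theta_i'$ or $\theta_i$ on $[0,1]$. As $t\to k$, we have $\theta_i\to\langle kw_i\rangle$ and $\theta_i'\to1-\langle kw_i\rangle$. This proves the first inequality. The second one is Proposition~\ref{prop:rho}(i).
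\end{proof}

\begin{corollary}\label{cor:one}
If some weight is equal to $1/d$, then $S_f<\frac34$.
\end{corollary}

\begin{proof}
For $3\le k<d$ we have $\langle k/d\rangle=k/d$. Theorem~\ref{thm:max} and Proposition~\ref{prop:rho}(i), (ii) give $|C_f(k)|\le\pi P_f/k$. Hence $S_f\le\pi(\frac{\pi^2}8-1)<\frac34$.
\end{proof}

Now let $n$ be even. The exponents of $f+z^N$ are the numbers $\alpha_j+l/N$ with $0<l<N$. By Theorem~\ref{thm:St}, the \emph{averaged signature}
\[
\bar\sigma(f):=\lim_{N\to\infty}\frac{\sigma(f+z^N)}N=\sum_{j=1}^\mu\int_0^1h(\alpha_j+x)\,dx
\]
exists. The linear growth of $\sigma(f+z^N)$ was studied by W.~Neumann \cite{Ne}.

\begin{corollary}\label{cor:average}
Every weighted homogeneous isolated singularity in $n=2m$ variables satisfies
\[
0<\Bigl(\frac{16}{\pi^2}-1\Bigr)P_f\le(-1)^m\bar\sigma(f)\le P_f .
\]
\end{corollary}

\begin{proof}
Termwise integration of the Fourier series of $h$ gives
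\[
\int_0^1h(\alpha+x)\,dx=\frac8{\pi^2}\sum_{k>0}\frac{\cos\pi k\alpha}{k^2}.
\]
Therefore $(-1)^m\bar\sigma(f)=\frac8{\pi^2}\sum_{k>0}C_f(k)/k^2$. Now apply Theorem~\ref{thm:max} and $\sum_{k>0}k^{-2}=\pi^2/8$.
\end{proof}

\section{Singularities with a small weight}
The sum $S_f$ involves $1/k$ instead of $1/k^2$, so the bound $|C_f(k)|\le P_f$ only gives $S_f=O(\log d)$. In this section we remove the dependence on $d$. We use Riesz products over maximal dissociated sets, a standard device in harmonic analysis (cf.\ \cite{Ru, Ch}). Put
\[
E(k):=\prod_{i=1}^n\rho\bigl(w_i,\langle kw_i\rangle\bigr),\qquad A(K):=\sum_{0<k\le K}E(k).
\]

\begin{definition}
Let $K\ge1$. A set $\Lambda\subset\{i\mid w_i\le\frac13\}$ is called \emph{$K$-dissociated} if $\|\sum_{i\in\Lambda}e_iw_i\|\ge1/K$ for every non-zero $e\in\{-1,0,1\}^\Lambda$. Let $r(K)$ be the largest cardinality of such a set.
\end{definition}

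\begin{proposition}\label{prop:riesz}
We have $A(K)\le5K\cdot0.99^{\,r(K)}$.
\end{proposition}

\begin{proof}
The function $F(x)=\bigl(\frac Kx\sin\frac{\pi x}{2K}\bigr)^2$ is non-negative, and it is at least $1$ on $[-K,K]$. Its integral is $\pi^2K/2$, and its Fourier transform is supported in $[-\frac1{2K},\frac1{2K}]$. By Poisson summation,
\[
\sum_{l\in\ZZ}F(l)=\frac{\pi^2K}2,\qquad
\sum_{l\in\ZZ}F(l)e^{2\pi\sqrt{-1}\,l\xi}=0\quad\text{if }\|\xi\|\ge\frac1K .
\]
Let $\Lambda$ be $K$-dissociated with $|\Lambda|=r(K)$. By Proposition~\ref{prop:rho}(i), (iv),
\[
A(K)\le\sum_{l\in\ZZ}F(l)\prod_{i\in\Lambda}\bigl(0.99+0.02\cos(\pi(2l+1)w_i)\bigr).
\]
Expand the product into exponentials in $l$. The frequencies are the sums $\sum_{i\in\Lambda}e_iw_i$ with $e\in\{-1,0,1\}^\Lambda$. Only $e=0$ contributes, and its contribution is $0.99^{|\Lambda|}\pi^2K/2$.
\end{proof}

\begin{proposition}\label{prop:rank}
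Let $j\ge1$ be an integer such that $K=2^j/\eps$ is smaller than $2d$. Then
\[
j\le2+b\,r(K)^2,\qquad\text{where } b:=\log_2(5/\eps).
\]
\end{proposition}

\begin{proof}
Let $r=r(K)$, and let $\Lambda$ be $K$-dissociated with $|\Lambda|=r$. Put $Q=\max(1,\lceil4r/\eps\rceil)$. We claim that $Q^r\ge\eps K/4$.

Assume the contrary. By Dirichlet's theorem there is an integer $D$ with $1\le D\le Q^r$ and $\|Dw_i\|<1/Q$ for all $i\in\Lambda$. Since $\Lambda$ is maximal, every weight $w_i\le\frac13$ is, modulo $\ZZ$, within $1/K$ of a sum $\sum_{l\in\Lambda}e_lw_l$ with $e_l\in\{-1,0,1\}$. Hence
\[
\|Dw_i\|\le\frac rQ+\frac DK<\frac\eps2\qquad\text{if }w_i\le\tfrac13 .
\]
If $\frac13<w_i<\frac12$, then $m_i=2$ in \eqref{eq:pointer}. So $w_{j(i)}<\frac13$ and $\|2Dw_i\|=\|Dw_{j(i)}\|$. If $w_i=\frac12$, then $\|2Dw_i\|=0$. Thus $\|2Dw_i\|<\eps\le w_i$ for all $i$. By Proposition~\ref{prop:rigid}(i), $d$ divides $2D$. This contradicts $2D<\eps K/2<d$, and the claim follows.

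The claim says that $2^{j-2}\le Q^r$. For $r=0$ this gives $j\le2$. For $r\ge1$ we have $Q\le5r/\eps\le(5/\eps)^r$, and so $j-2\le br^2$.
\end{proof}

\begin{theorem}\label{thm:S}
For every $f$, in any number of variables, we have
\[
S_f\le\frac\pi2-\frac4\pi+2\eps\log\frac1\eps+\sqrt{40\eps\Bigl(1+\log\frac1\eps\Bigr)}\,\Bigl(2+80000\log_2\frac5\eps\Bigr).
\]
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:max}, $S_f\le\sum_{3\le k<d}E(k)/k$. By Proposition~\ref{prop:rho}(i), $E(k)\le\rho(\eps,\langle k\eps\rangle)$.

First let $3\le k\le1/\eps$. Then $\langle k\eps\rangle=k\eps$, and Proposition~\ref{prop:rho}(iii) gives $E(k)\le\frac4{\pi k}+4\eps$. These terms contribute at most
\[
\frac4\pi\Bigl(\frac{\pi^2}8-1\Bigr)+2\eps\log\frac1\eps=\frac\pi2-\frac4\pi+2\eps\log\frac1\eps .
\]

The remaining $k$ lie in the intervals $(K_j/2,K_j]$, where $K_j=2^j/\eps$, $j\ge1$ and $K_j<2d$. The contribution $S_j$ of the $j$-th interval is at most $2A(K_j)/K_j$. We bound it in two ways.

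The numbers $k\eps$ have spacing $2\eps$ and lie in $2^j$ intervals of the form $(l,l+1]$ with $l\in\ZZ$. In each of these, the values $\langle k\eps\rangle$, taken in increasing order, are at least $0,2\eps,4\eps,\ldots$. By Proposition~\ref{prop:rho}(i), (ii),
\[
A(K_j)\le2^j\Bigl(1+\sum_{1\le\nu\le1/(2\eps)}\frac\pi{2\nu}\Bigr)\le2^{j+1}\Bigl(1+\log\frac1\eps\Bigr).
\]
Hence $S_j\le4\eps(1+\log\frac1\eps)$.

On the other hand, Proposition~\ref{prop:riesz} gives $S_j\le10e^{-r(K_j)/100}$. Taking the geometric mean of the two bounds, we obtain
\[
S_j\le\sqrt{40\eps\Bigl(1+\log\frac1\eps\Bigr)}\;e^{-r(K_j)/200}.
\]
Finally, Proposition~\ref{prop:rank} shows that
\[
\sum_je^{-r(K_j)/200}\le2+\int_0^\infty e^{-\sqrt{x/b}/200}\,dx=2+80000\,b .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i), (ii) and (iv)]
The bound in Theorem~\ref{thm:S} depends only on $\eps$. It is bounded on $(0,\frac12]$, so (iv) follows from Proposition~\ref{prop:fourier}.

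As $\eps\to0$, the bound tends to $\frac\pi2-\frac4\pi<0.3$. Choose $\eps_0$ such that it is less than $\frac13$ for all $\eps\le\eps_0$. Proposition~\ref{prop:fourier} then gives
\[
\tfrac23P_f<(-1)^m\sigma(f)<\tfrac{16}{3\pi}P_f<\tfrac74P_f ,
\]
which is (i). The finiteness statement follows from (i) and Proposition~\ref{prop:rigid}(ii). Part (ii) follows from Corollary~\ref{cor:one}.
\end{proof}

\begin{corollary}\label{cor:mu}
Let $n=2m+1$.
\begin{itemize}
\item[{\rm (i)}] If $f$ has multiplicity at least $\eps_0^{-1}$, or if $\mu\ge\eps_0^{-n}$, then
\[
(-1)^m\sigma(f)>\frac23\Bigl(\frac2\pi\Bigr)^n\mu .
\]
\item[{\rm (ii)}] If $s$ of the weights are at most $\frac13$, then $|\sigma(f)|\le c_0(\sqrt3/2)^s\mu$.
\end{itemize}
\end{corollary}

\begin{proof}
We have $P_f/\mu=\prod_ig(w_i)/(1-w_i)$. Since $g$ is concave and $g(1)=0$, the function $g(w)/(1-w)$ is increasing. Its values at $0$, $\frac13$ and $\frac12$ are $\frac2\pi$, $\frac{\sqrt3}2$ and $1$. The multiplicity of $f$ is at most $1/\eps$, and $\mu<\eps^{-n}$. So either hypothesis of (i) implies $\eps\le\eps_0$. Now apply Theorem~\ref{thm:main}(i) and (iv).
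\end{proof}

\begin{remark}
The base $\sqrt3/2$ in Corollary~\ref{cor:mu}(ii) is optimal: for a sum of $n$ cubes, $\mu=2^n$, and \eqref{eq:fourier} gives $(-1)^m\sigma(f)=2\cdot3^m$. The constants $\eps_0$ and $c_0$ have not been optimized. Theorem~\ref{thm:S} allows the value $\eps_0=10^{-20}$.
\end{remark}

\section{Brieskorn--Pham singularities}
It remains to prove Theorem~\ref{thm:main}(iii). By Proposition~\ref{prop:fourier}, the following estimate suffices.

\begin{theorem}\label{thm:BP}
Let $f=x_1^{a_1}+\cdots+x_n^{a_n}$ with $a_i\ge2$. Then $S_f<0.96$.
\end{theorem}

\begin{proof}
Here $d={\rm lcm}(a_1,\ldots,a_n)$. For a positive integer $a$, let $[k]_a$ be the distance from $k$ to $2a\ZZ$. This is an odd number between $1$ and $a$. Since $x\cot x$ is decreasing, we have
\[
\frac{|C_f(k)|}{P_f}=\prod_{i=1}^n\frac{\cot\bigl(\pi[k]_{a_i}/(2a_i)\bigr)}{\cot\bigl(\pi/(2a_i)\bigr)}\le\prod_{i=1}^n\frac1{[k]_{a_i}} .
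\]

We select some of the numbers $a_i$ as follows. Put $e_0=1$. If $e_{t-1}\neq d$, let $p_t$ be the largest prime dividing $d/e_{t-1}$. Let $b_t$ be one of the $a_i$ with maximal $p_t$-adic valuation, and put
\[
e_t={\rm lcm}(e_{t-1},b_t),\qquad \ell_t=e_t/e_{t-1}.
\]
The process stops with $e_s=d$. The numbers $b_t$ are distinct, $p_t$ divides $\ell_t$, and $p_1>\cdots>p_s$. Define
\[
E_t(k)=\prod_{u=1}^t\frac1{[k]_{b_u}},\qquad
M_t=\frac1{e_t}\sum_{k\bmod2e_t}E_t(k),\qquad
W_t=\sum_{k\bmod2e_t}\frac{E_t(k)}{[k]_{e_t}} ,
\]
where the sums run over the odd classes. Then $M_0=1$ and
\begin{equation}\label{eq:W}
2(1+S_f)\le W_s,\qquad W_1\le2\sum_{0<k\le b_1}\frac1{k^2}.
\end{equation}

Let $(\gamma_r)_{r\ge1}$ be the sequence $1,1,\frac13,\frac13,\frac15,\frac15,\ldots$, and put
\[
\lambda(\ell)=\frac1\ell\sum_{r=1}^\ell\gamma_r,\qquad
B=\sum_{r\ge2}\frac{\gamma_r}{r-1}=\frac{\pi^2}8+1-\log2<1.542 .
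\]
The function $\lambda$ is non-increasing, with $\lambda(3)=\frac79$, $\lambda(5)=\frac{43}{75}$ and $\lambda(7)<0.46$.

Fix an odd class $k_0$ modulo $2e_{t-1}$. It has $\ell_t$ lifts $k$ modulo $2e_t$, and they are distinct modulo $2b_t$. Hence the $r$-th largest of the numbers $1/[k]_{b_t}$ is at most $\gamma_r$. The smallest of the numbers $[k]_{e_t}$ is $[k_0]_{e_{t-1}}$, and the $r$-th smallest is at least $(r-1)e_{t-1}$. We apply the rearrangement inequality and sum over $k_0$. This gives
\[
M_t\le\lambda(\ell_t)M_{t-1},\qquad W_t\le W_{t-1}+BM_{t-1}.
\]
Define $X_s=0$ and $X_t=\lambda(\ell_t)(1+X_{t+1})$ for $t<s$. Then $M_1+\cdots+M_{s-1}\le X_1$, and \eqref{eq:W} yields
\begin{equation}\label{eq:SBP}
S_f\le\sum_{3\le k\le b_1}\frac1{k^2}+0.771\,X_1 .
\end{equation}

We show by descending induction that $X_t<1.02$. Let $t<s$, so that $p_t\ge3$.
\begin{itemize}
\item If $p_t=3$, then $t=s-1$ and $X_t\le\frac79$.
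\item If $p_t=5$, then $X_t\le\frac{43}{75}\cdot\frac{16}9<1.02$.
\item If $p_t\ge7$, then $X_t<0.46\cdot2.02<0.93$.
\end{itemize}
The last estimate holds whenever $\ell_t\ge7$. Since $\ell_1=b_1$, we obtain $X_1<0.93$ unless $b_1=5$.

If $b_1\ne5$, then \eqref{eq:SBP} gives $S_f<0.234+0.771\cdot0.93<0.96$. If $b_1=5$, it gives $S_f<\frac19+\frac1{25}+0.771\cdot1.02<0.96$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}. We expect that the undecided systems of weights behave in the same way.

\begin{conjecture}
The inequality \eqref{eq:D} holds for every weighted homogeneous isolated singularity in an odd number of variables.
\end{conjecture}

\begin{remark}
Adding terms of weighted degree greater than $1$ to $f$ does not change the Milnor lattice. Our results on the signature therefore also hold for semi-weighted homogeneous singularities.
\end{remark}

\end{document}
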